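# A common vertex of all longest paths beyond the Chvátal–Erdős bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all longest paths of a $k$-connected graph share a vertex whenever its independence number is at most $11k/10$. The previous bound was $k+2$, for graphs of large order. We also prove the conjecture of Long, Milans and Munaro that all longest paths share a vertex in every connected graph with independence number at most $5$, which is best possible.

## 1. Introduction

A *Gallai vertex* of a graph is a vertex that lies on every longest path. Chvátal and Erdős [2] proved that a $k$-connected graph $G$ with independence number $\alpha(G)\le k+1$ has a Hamiltonian path, so all its vertices are Gallai. To my knowledge, the best results beyond this range are those of Long, Milans and Munaro [4].

* If $G$ is $k$-connected, $\alpha(G)\le k+2$, and $G$ has more than $k(k+2)(2k+3)$ vertices, then every vertex of maximum degree is Gallai. For $k\le2$ they need no condition on the order. For $\alpha(G)=k+3$, they show that possibly no vertex of maximum degree is Gallai.
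* Every connected graph with $\alpha(G)\le4$ has a Gallai vertex. They conjecture the same for $\alpha(G)\le5$. The 12-vertex graph of Walther–Voss and Zamfirescu has independence number $6$ and no Gallai vertex.

They call a graph $F$ a *fixer* if every connected graph with no induced $F$ has a Gallai vertex. They show that $5P_1$ and all linear forests on at most four vertices are fixers. Tang [5] recently proved that forbidding $F$ makes all vertices of maximum degree Gallai exactly when $F$ is $P_3+2P_1$ or a linear forest on at most four vertices.

We prove three theorems. None has a condition on the order of $G$.

**Theorem 1.** *Every $k$-connected graph $G$ with $\alpha(G)\le 11k/10$ has a Gallai vertex.*

The permitted excess $\alpha(G)-k$ thus grows linearly in $k$, and exceeds the previous value $2$ once $k\ge30$. The constant $1/10$ is not optimized.

**Theorem 2.** *Every connected graph $G$ with $\alpha(G)\le5$ has a Gallai vertex.*

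This proves the conjecture of [4]. It follows that $tP_1$ is a fixer if and only if $t\le6$.

**Theorem 3.** *Let $k\ge1$. If $G$ is $k$-connected and $\alpha(G)\le k+2$, then every vertex of degree at least $\Delta(G)-1$ is Gallai.*

The graph $K_{k,k+2}$ shows that $\Delta(G)-1$ is best possible. Theorem 3 is the easiest of the three. It is closely related to work of Bigalke and Jung [1] on Hamiltonian cycles, but we prove it directly.

Theorem 1 rests on a stability version of the Chvátal–Erdős theorem (Theorem 6). One ingredient, Lemma 5, is adapted from Liu, Yang and Zeng [3].

## 2. Preliminaries

Graphs are finite and simple. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Two disjoint sets are *complete* (*anticomplete*) to each other if all (no) edges between them are present. Paths are oriented, $|P|$ is the number of vertices of $P$, and $v^-,v^+$ are the predecessor and successor of $v$.

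Let $P$ be a longest path, from $x$ to $y$, in a connected graph $G$. A *pocket* of $P$ is the vertex set of a component of $G-V(P)$. Given a pocket $H$, we always write $S=N(H)=\{s_1,\dots,s_r\}$ and
$$P=W_0\,s_1\,W_1\,s_2\cdots s_r\,W_r .$$
The subpaths $W_i$ are the *segments*, and $W_1,\dots,W_{r-1}$ are the *inner* segments. The first and last vertices of $W_i$ are $a_i$ and $b_i$, so $a_0=x$ and $b_r=y$. A vertex $v$ of an inner segment $W_i$ is *free* if $G[W_i]$ has a Hamiltonian path from $a_i$ to $v$ or from $v$ to $b_i$. In particular, $a_i$ and $b_i$ are free.

When we list a path, $u\dots v$ is a subpath of $P$, traversed in either direction. The name of a pocket stands for a nonempty path in that pocket.

**Lemma 4.**

(a) *The ends $x,y$ are nonadjacent and have no neighbours outside $P$. No two vertices of $S$ are consecutive on $P$. Hence all segments are nonempty.*

(b) *No edge, and no path through another pocket, joins two of $a_0,\dots,a_r$ or two of $b_0,\dots,b_r$. Hence $\alpha(G)\ge r+1+\alpha(G[H])$.*

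(c) *Neither $x$ nor $y$ is adjacent to a free vertex.*

(d) *If $H$ is a clique, then $|W_0|,|W_r|\ge|H|$. If $G$ is $k$-connected, then $r\ge k$.*

*Proof.* Parts (a) and (d) are immediate.

For (b), suppose that $Q$ joins $a_i$ to $a_j$, where $i<j$. If $i\ge1$, the path $x\dots s_i\,H\,s_j\dots a_i\,Q\,a_j\dots y$ is longer than $P$. If $i=0$, omit the initial part $x\dots s_i$. The statement for the $b_i$ is symmetric.

For (c), suppose that $x$ is adjacent to a free vertex $v\in W_i$. If $G[W_i]$ has a Hamiltonian path $Q$ from $v$ to $b_i$, then $H\,s_i\dots x\,Q\,s_{i+1}\dots y$ is longer than $P$. Otherwise there is a cycle whose vertices are exactly those before $s_{i+1}$. Continuing $y\dots s_{i+1}\,H\,s_i$ around it gives a longer path. The case of $y$ is symmetric. ∎

## 3. A stability theorem

Let $X$ be a nonempty initial part of a path, and let $\rho$ be the next vertex. Call $X$ *flexible* if, for every $v\in X$, the graph induced by $X+\rho$ has a Hamiltonian path from $v$ to $\rho$. We can then reorder $X$ so that the path starts at any prescribed vertex of $X$. Flexible final parts are defined symmetrically.

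The next statement is extracted from the proof of [3, Lemma 2.1], and the argument is theirs.

**Lemma 5.** *Let $F$ be a graph on at least two vertices with a Hamiltonian path ending at $y$. Then some Hamiltonian path ending at $y$ has a flexible initial part $X$ such that $\{w^-:w\in N_F(X)\}$ is independent.*

*Proof.* We use induction on $|V(F)|$. Let $E$ be the set of first vertices of Hamiltonian paths ending at $y$. If $E=V(F)-y$, take $X=E$.

Otherwise choose a Hamiltonian path ending at $y$ on which the first vertex $u\notin E$ occurs as early as possible. Then $u\ne y$. Let $U$ be the set of vertices before $u$. Apply induction to $F[U+u]$ with end $u$. This gives a new order of $U$, which we adopt, and a flexible initial part $X\subseteq U$. It suffices to show that the vertices $w^-$, for $w\in N_F(X)$ after $u$, have no neighbours in $U$ and are pairwise nonadjacent.

Fix such a $w$. By flexibility, $F[U+u]$ has a Hamiltonian path $u_1\cdots u_mu$ with $u_1$ adjacent to $w$. If $w^-$ is adjacent to $u_j$, consider
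$$u_{j+1}\cdots u_m\,u\dots w^-\,u_j\cdots u_1\,w\dots y.$$
If $z\in N_F(X)$ lies between $u$ and $w$, and $z^-$ is adjacent to $w^-$, take a neighbour $u_j$ of $z$ and consider
$$u_{j+1}\cdots u_m\,u\dots z^-\,w^-\dots z\,u_j\cdots u_1\,w\dots y.$$
Each is a Hamiltonian path on which $u$ occurs earlier, a contradiction. ∎

**Theorem 6.** *Let $G$ be $k$-connected with $\alpha(G)\le k+d$, and let $H$ be a pocket of a longest path. Then there are a set $T\supseteq N(H)$, a family $\mathcal W$ of components of $G-T$, and a set $R$ consisting of one vertex from each member of $\mathcal W$, such that:*

(a) *$k\le|T|\le k+2d$;*

(b) *the members of $\mathcal W$ are cliques, and $|\mathcal W|\ge|T|-(5d-3)$;*

(c) *fewer than half of the vertices of $G$ have two or more neighbours in $R$.*

*Proof.* Let $Z$ be the vertex set of the longest path, and fix $h\in H$. Every Hamiltonian path of $G[Z]$ is a longest path with pocket $H$, so Lemma 4 applies to it.

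**Step 1: two flexible ends.** Suppose that a Hamiltonian path $P$ of $G[Z]$ has a flexible initial part $X$, followed by $\rho$, and that $\{w^-:w\in N(X)\}$ is independent. We claim that
$$|S\setminus N(X)|\le d-1. \tag{1}$$

By Lemma 4(a), $N[X]\subseteq Z$. Hence $X\subseteq W_0$ and $|N(X)|\ge k$.

For each $w\in N(X)$, there is a Hamiltonian path $P_w$ of $G[Z]$ from $w^-$ to $y$. If $w=\rho$, just reorder $X$. Otherwise reorder $X$ to start at a neighbour of $w$, and reverse the part before $w$. Thus $w^-$ is adjacent to neither $y$ nor $h$.

Let $s\in S\setminus\{s_1,w\}$. If $w$ precedes $s$ on $P$, then $s^-$ is the last vertex of an inner segment of $P_w$. If $s$ precedes $w$, then $s^-$ is the successor of $s$ on $P_w$. By Lemma 4(c) and (b) respectively, $w^-$ is not adjacent to $s^-$.

Together with Lemma 4(b), this shows that $y$, $h$ and the predecessors of the vertices of $(N(X)\cup S)-s_1$ form an independent set. So $|N(X)\cup S|+1\le k+d$, which gives (1).

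Now apply Lemma 5 to $G[Z]$ and reverse the resulting path. We obtain a flexible final part $X'$, preceded by a vertex $\rho'$, with $|S\setminus N(X')|\le d-1$. The set $Z\setminus X'$ contains $S$ and the first vertex of the path, so we may apply Lemma 5 to $G[Z\setminus X']$ with end $\rho'$. Appending $X'$ gives a Hamiltonian path $P$ of $G[Z]$ with a flexible initial part $X$ and the flexible final part $X'$. By Lemma 4(a), $N(X)\subseteq Z\setminus X'$. Hence (1) holds for $X$ too.

Fix this $P$. Call an inner segment $W_i$ *framed* if $s_{i+1}\in N(X)$ and $s_i\in N(X')$. At most $2(d-1)$ inner segments are not framed. From here on, the setting is symmetric under reversing $P$.

**Step 2: switching.** We shall cut $P$ in $p\in\{2,3,4\}$ places. Each cut has a *tail* and a *head*, and is of one of two kinds.

* *Delete* an edge $uu^+$ with both ends outside $X\cup X'$. The tail is $u$ and the head is $u^+$.
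* *Open* an inner segment $W_i$ at a free vertex $v$. Either replace $W_i$ by a Hamiltonian path of $G[W_i]$ from $a_i$ to $v$, detached from $s_{i+1}$ (tail $v$, head $s_{i+1}$), or by one from $v$ to $b_i$, detached from $s_i$ (tail $s_i$, head $v$). No other cut is then made at an edge of $s_iW_is_{i+1}$.

The cuts leave $p+1$ paths, called *pieces*. A *switch* pairs up the $2p$ heads and tails, joins one pair of vertices of $S$ by a path through $H$, and joins every other pair by an edge of $G$. A vertex may occur once as a head and once as a tail. If the pair in $S$ consists of the same vertex twice, we use a doubled edge from it to a neighbour in $H$. Doubled edges count as cycles.

A pair is *mixed* if it consists of a head and a tail. It is *anchored* if it contains the head or the tail of the opening of a framed segment.

> **(Sw)** There is no switch in which at most $4-p$ pairs are mixed and all pairs, except possibly one unmixed pair, are anchored.

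Such a switch would produce a path containing the first and last pieces, together with disjoint cycles formed from the other $p-1$ pieces. These cover $Z$ and at least one vertex of $H$, so there must be a cycle.

A cycle using only one piece needs a mixed pair. Two cycles are therefore impossible for $p=2$, need two mixed pairs for $p=3$, and need a mixed pair for $p=4$. So there is exactly one cycle. It uses a mixed pair or at least two pairs, and hence an anchored pair. It therefore contains $s_i$ or $s_{i+1}$ for some framed $W_i$. This vertex has a neighbour in $X$ or $X'$. Reorder that part so that the path ends at this neighbour, and continue around the cycle. The result is longer than $P$, which proves (Sw).

**Step 3: most segments are cliques.** We first note:
$$\text{a free vertex of a framed segment is adjacent to no free vertex of another segment.} \tag{2}$$
Otherwise open both segments at these vertices, add the edge between them, and join the remaining pair through $H$. This contradicts (Sw) with $p=2$.

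An inner segment $W_i$ that is not a clique has two nonadjacent free vertices. Indeed, if $a_i$ is adjacent to $v\in W_i$, then $v^-$ is free. So if $a_i$ has a non-neighbour in $W_i$, its last non-neighbour is free. Otherwise every vertex of $W_i$ is free.

Take two nonadjacent free vertices from each framed segment that is not a clique. Take $a_i$ from each other inner segment, and add $x,y,h$. By (2) and Lemma 4, this set is independent. So at most $k+d-(r+2)\le d-2$ framed segments are not cliques.

Call a framed segment *good* if it is a clique. The number of good segments is at least
$$r-1-2(d-1)-(d-2)=r-3d+3. \tag{3}$$

**Step 4: the separator.** Let $W_i$ be good. All its vertices are free. Each is also an end of a Hamiltonian path of $G[Z]$: open $W_i$ at that vertex, and attach $s_{i+1}$ to the reordered $X$, or $s_i$ to the reordered $X'$. By Lemma 4(a),(c) and (2), it follows that $N(W_i)\subseteq S\cup U$, where $U$ is the set of vertices of $Z\setminus(S\cup X\cup X')$ that lie in no good segment.

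Define a bipartite graph $\Gamma$ between the good segments and $U$. Join $W_i$ to $w$ if $w$ has a neighbour $v\in W_i$ such that $G[W_i]$ has a Hamiltonian path from $a_i$ to $v$. We claim that a matching of $\Gamma$ has size $\mu\le k+d-r$.

Let $\Lambda=\{l:1\le l\le r,\ a_l\notin X'\}$. If $\rho'=s_r$, then $|\Lambda|=r-1$ and $\rho'\notin U$. Otherwise $|\Lambda|=r$, and we discard the matching edge at $\rho'$ if there is one. In both cases, the number $\mu'$ of remaining edges satisfies $\mu'+|\Lambda|\ge\mu+r-1$.

Let $(W_i,w)$ be a remaining edge, with $v$ as above. Then $w^+$ is not adjacent to $a_i$. Otherwise we could insert $W_i$ between $w$ and $w^+$, and join $s_i$ to $s_{i+1}$ through $H$.

Now open $W_i$ with tail $v$ and head $s_{i+1}$, and delete $ww^+$. Three applications of (Sw) give the following.

* $w^+\notin S$. Otherwise use the pairs $\{v,w\}$ and $\{s_{i+1},w^+\}$.
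* $w^+$ is not adjacent to $a_l$ for $l\in\Lambda-i$. Otherwise also delete $s_la_l$, and use $\{v,w\}$, $\{w^+,a_l\}$ and $\{s_{i+1},s_l\}$. Only the last pair is mixed.
* If $(W_j,z)$ is another remaining edge, with corresponding vertex $v'\in W_j$, then $w^+$ is not adjacent to $z^+$. Otherwise also open $W_j$ with tail $v'$ and delete $zz^+$. Use $\{v,w\}$, $\{v',z\}$, $\{w^+,z^+\}$ and $\{s_{i+1},s_{j+1}\}$. No pair is mixed.

Since $w\notin S$, the vertex $w^+$ is none of the $a_l$. So the vertices $w^+$, the vertices $a_l$ with $l\in\Lambda$, and $h$ form an independent set of size at least $\mu+r$. This proves the claim.

By Kőnig's theorem, $\Gamma$ has a vertex cover of size at most $k+d-r\le d$. By symmetry, so does the graph defined using Hamiltonian paths from $v$ to $b_i$. Let $T$ consist of $S$ and the vertices of $U$ in either cover. Let $\mathcal W$ consist of the good segments in neither cover.

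Each member of $\mathcal W$ is a component of $G-T$. We have $k\le|T|\le r+2(k+d-r)\le k+2d$. By (3), $|T|-|\mathcal W|\le r+2d-(r-3d+3)=5d-3$. This proves (a) and (b).

**Step 5: the set $R$.** This step is in the spirit of Woodall's hopping lemma [6]. Let $R=\{a_i:W_i\in\mathcal W\}$, and let $D$ be the set of vertices with at least two neighbours in $R$. Then $D\subseteq T\subseteq Z\setminus(X\cup X')$.

Suppose that $w,w^+\in D$. Choose distinct $a_i,a_j\in R$ adjacent to $w,w^+$ respectively. Open $W_i$ and $W_j$ with heads $a_i$ and $a_j$, and delete $ww^+$. The pairs $\{w,a_i\}$, $\{w^+,a_j\}$, $\{s_i,s_j\}$ are all anchored, and only the first is mixed. This contradicts (Sw).

So $D$ contains no end of $P$ and no two consecutive vertices of $P$. Hence $|D|<|P|/2$, which proves (c). ∎

## 4. Proof of Theorem 1

Let $d=\lfloor k/10\rfloor$ and $\delta=5d-3$, and suppose that $G$ has no Gallai vertex. Then pockets exist, so $d\ge2$ by Lemma 4. Note that $k\ge2\delta+6$.

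Apply Theorem 6 to any pocket, obtaining $T,\mathcal W,R$. Each member of $\mathcal W$ has at least $k$ neighbours in $T$. So some $s\in T$ has neighbours in at least $k|\mathcal W|/|T|\ge k-\delta$ members. Take a longest path avoiding $s$, and let $H'$ be its pocket containing $s$. Apply Theorem 6 to $H'$, obtaining $T',\mathcal W',R'$.

**Every member of $\mathcal W'$ meets $T$, and every member of $\mathcal W$ meets $T'$.** By Lemma 4, $\alpha(G[H'])<d$, so fewer than $d$ members of $\mathcal W$ meet $H'$. Hence at least $k-\delta-d\ge2d+2$ members of $\mathcal W$ meet $N(H')\subseteq T'$.

Each $W'\in\mathcal W'$ is adjacent to all but at most $|T'|-k\le2d$ vertices of $T'$. So it has neighbours in two different components of $G-T$. Since $W'$ is connected, it meets $T$. Now $|\mathcal W'|\ge k-\delta\ge2d+2$, and the same argument with the roles exchanged shows that every member of $\mathcal W$ meets $T'$.

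**We have $V(G)=T\cup T'$.** Mark one vertex of $W\cap T'$ for each $W\in\mathcal W$, and one vertex of $W'\cap T$ for each $W'\in\mathcal W'$. The marked vertices are distinct, so at most $2\delta$ vertices of $T\cup T'$ are unmarked.

A component of $G-(T\cup T')$ would lie in one component of $G-T$ and in one component of $G-T'$. It would therefore be adjacent to at most one marked vertex of each kind. So at most $2\delta+2<k$ vertices would separate it from the other marked vertices, which is impossible.

It follows that $R\subseteq T'$, so $R\cap R'=\varnothing$. Also $|V(G)|\le|T|+|T'|\le|R|+|R'|+2\delta$. Hence every vertex has at least $k-2\delta\ge3$ neighbours in $R\cup R'$, and so has two neighbours in $R$ or two in $R'$. By Theorem 6(c), each alternative holds for fewer than half of the vertices. This is a contradiction. ∎

## 5. Tight pockets and the proof of Theorem 3

Call a pocket $H$ *tight* if $\alpha(G-N[H])=r+1$. By Lemma 4(b), this holds whenever $\alpha(G)\le r+1+\alpha(G[H])$.

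**Lemma 7.** *Let $H$ be a tight pocket of $P$. Let $O$ be the set of $v\in W_0$ such that $G[W_0+s_1]$ has a Hamiltonian path from $v$ to $s_1$.*

(a) *$W_0$ is a clique. In particular, $O$ contains $x$ and $W_0-b_0$.*

(b) *$N(O)\subseteq\{u,s_2,\dots,s_r\}$, where $u=s_1$ if $O=W_0$ and $u=b_0$ otherwise.*

(c) *If $j\ge1$ and $s_{j+1}\in N(O)$, then some longest path with vertex set $V(P)$ has first segment $b_j\dots a_j$.*

*The symmetric statements hold at the other end of $P$.*

*Proof.* (a) Let $C$ consist of $b_0$ and the first vertices of Hamiltonian paths of $G[W_0]$ ending at $b_0$. By Lemma 4, $C$ is anticomplete to the independent set $\{b_1,\dots,b_r\}$. By tightness, $C$ is a clique. If $v\in C-x$, then $v$ is adjacent to $x$, so $v^-\in C$. Working backwards from $b_0$ gives $C=W_0$.

(b) Suppose that $x$ is adjacent to $w\in W_i$, where $i\ge1$. Then $w\ne a_i$ by Lemma 4(b), so $w^-\in W_i-b_i$. Consider the longest path $w^-\dots x\,w\dots y$. On this path, $b_0,\dots,b_{i-1}$ are successors of vertices of $S$, and $b_i,\dots,b_{r-1}$ are last vertices of inner segments. By Lemma 4, $\{w^-,b_0,\dots,b_r\}$ is independent, contrary to tightness.

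Thus $N(x)\subseteq W_0\cup S$. Reordering $W_0$ gives the same for every vertex of $O$. Finally, if $b_0\notin O$, then $s_1$ has no neighbour in $W_0-b_0$, because $W_0$ is a clique.

(c) Reorder $W_0$ to start at a neighbour of $s_{j+1}$, and reverse the part before $s_{j+1}$. ∎

*Proof of Theorem 3.* Let $z$ be a vertex in a pocket $H$ of a longest path, and let $t=|H|$. By Lemma 4, $r=k$ and $H$ is a clique, so $H$ is tight and $\deg z\le t+k-1$. It suffices to show that $\deg s_1\ge t+k+1$.

By $k$-connectivity, equality holds in Lemma 7(b), at both ends of $P$. By Lemma 7(c), each inner segment $W_j$ is an end segment of a longest path on $V(P)$ with end $b_j$, and also of one with end $a_j$. So all segments are cliques with at least $t$ vertices, and the inner segments are components of $G-S$. The only possible edge between different segments is $b_0a_k$.

The vertex $s_1$ has a neighbour in each of the $k+2$ cliques $H,W_0,\dots,W_k$. For inner segments this follows from $k$-connectivity. For $W_k$ with $k\ge2$, it follows from the equality just noted.

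Moreover, $s_1$ is complete to one of these cliques. Otherwise $s_1$ and one non-neighbour from each clique would form an independent set of size $k+3$, since $b_0$ would not be chosen. Hence $\deg s_1\ge t+k+1$. ∎

## 6. Proof of Theorem 2

Suppose that $G$ is connected, $\alpha(G)\le5$, and $G$ has no Gallai vertex.

We use the following lemma from [4, Section 4]: *if no cut-vertex of a connected graph is Gallai, then some block contains an edge of every longest path.* Let $B$ be such a block. It is not a single edge, since its ends would be Gallai. So $B$ is 2-connected.

For each cut-vertex $c$ of $G$ in $B$, let $\ell(c)$ be the greatest number of edges in a path that starts at $c$ and otherwise avoids $B$. Replace the part of $G$ hanging at $c$ by a clique of $\ell(c)$ vertices complete to $c$. This does not increase $\alpha(G)$. It preserves the length of the longest paths and their intersections with $B$. A longest path avoiding $c$ also avoids the new clique, so there is still no Gallai vertex. We may therefore assume that $G$ has this form.

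Call a pocket of a longest path *proper* if it meets $B$. Every vertex lies in some proper pocket. Since $B$ is 2-connected, a proper pocket $H$ has $r\ge2$. Lemma 4(b) then gives
$$(r,\alpha(G[H]))\in\{(2,1),(2,2),(3,1)\},$$
and $H$ is tight in the last two cases. We repeatedly use the following observation.

> **(†)** A connected set that meets $N[J]$ and is not contained in $J$ meets $N(J)$.

**Claim 1.** *Every proper pocket is a clique.*

*Proof.* Suppose that $r=2$ and $\alpha(G[H])=2$. If only one vertex $h\in H$ had neighbours in $S$, then $H-h$ would be the clique hanging at $h$, and $H$ would be a clique. So some $s_1$–$s_2$ path through $H$ has at least two inner vertices. Hence every segment has at least two vertices.

Let $M=V(G)\setminus(N[H]\cup W_0\cup W_2)$. By Lemma 7, $W_0$ and $W_2$ are cliques, and $x,y$ have no neighbours in $M$. By tightness, $M$ is a clique. A vertex of $M\setminus W_1$ could be inserted into $W_1$, so $M=W_1$ and $V(G)=V(P)\cup H$.

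If $b_0$ had a neighbour $v\in W_1-a_1$, we could traverse $W_0$, then $W_1$ from $v$ to $a_1$, then $s_1\,H\,s_2\,W_2$, obtaining a longer path. By symmetry and Lemma 7, the only possible edges between segments are $b_0a_1$, $b_1a_2$ and $b_0a_2$.

By symmetry, assume that $m=|W_2|\le|W_0|$. Put $F=W_0\cup W_1\cup W_2$. Let $h_i$ be the greatest number of vertices in a path in $H$ starting at a neighbour of $s_i$. Clearly $h_2\le m$.

Suppose that $h_i\le m$, and let $Q$ be a longest path avoiding $s_{3-i}$. It meets $H$, and it meets $P$ because any two longest paths intersect. So it contains $s_i$. Since $2m+1<|P|$, the graph $Q-s_i$ consists of one path in $H$ and one path $Q_F$ in $F$. Thus $Q$ misses at most $h_i$ vertices of $P$, and $Q_F$ misses at most $h_i-1$ vertices of $F$.

If $b_0a_2$ is not an edge, take $i=2$. Then $Q_F$ meets both $W_0$ and $W_2$, so it uses $b_0a_1$. Inserting $s_1$ there lengthens $Q$, a contradiction.

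So $b_0a_2$ is an edge. The path $H\,s_1\,W_1\,s_2\,a_2\,b_0\dots x$ shows that $h_1\le m-1$, so we may take $i=1$. Neither $W_0-b_0$ nor $W_2-a_2$ has a neighbour in $S$. Otherwise a Hamiltonian path of $G[W_0\cup W_2]$ could be continued around the cycle $s_1W_1s_2Hs_1$. Since $Q_F$ starts at a neighbour of $s_1$, it can meet either of these two sets only by ending in it. So it misses at least $m-1>h_1-1$ vertices of $F$, a contradiction. ∎

**Claim 2.** *Suppose that $P$ has a pocket $H$ with $r=3$ and another pocket $K$, proper or not. Put $M=V(G)\setminus(N[H]\cup W_0\cup W_3)$. After possibly reversing $P$:*

* *$W_1$ is a single vertex $a$, and $N(K)\subseteq\{a,s_3\}$;*
* *$A=K+a$ is a clique and a component of $G-S$;*
* *$M\setminus A$ is a clique.*

*Proof.* By Lemma 7, $x$ and $y$ have no neighbours in $M$, so $\alpha(G[M])\le2$. By Lemma 4(b), there are therefore $i,j\in\{1,2\}$ such that $K$ is complete to $a_i$ and $b_j$, and anticomplete to $a_{3-i}$ and $b_{3-j}$. It follows that $K$ and $L=M\setminus N[K]$ are cliques.

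No two consecutive vertices of $P$ lie in $N(K)$. If $a_i\ne b_j$, this gives a longer path using an edge inside $L$:

* for $i=j=1$, take $x\dots s_1\,H\,s_2\,b_1\,K\,a_1\dots b_1^-\,a_2\dots y$ (the case $i=j=2$ is symmetric);
* for $i=1$, $j=2$, take $x\dots s_1\,H\,s_2\dots b_2^-\,b_1\dots a_1\,K\,b_2\dots y$;
* for $i=2$, $j=1$, take $x\dots s_1\,H\,s_2\,a_2\,K\,b_1\dots a_1\,a_2^+\dots y$.

So we may assume that $W_1=\{a\}$ and that $K$ is complete to $a$. Then $s_1,s_2\notin N(K)$. By Lemmas 4(b) and 7, $A$ is anticomplete to $W_0\cup W_3\cup\{a_2,b_2\}$.

If $K$ had a neighbour $w\in W_2$, then $w^+\in L$, and $x\dots s_1\,H\,s_2\,a\,K\,w\dots a_2\,w^+\dots y$ would be longer than $P$. So $L=M\setminus A$. The same path without $K$ shows that $a$ has no neighbour in $W_2$. Finally, a vertex of $L\setminus W_2$ is adjacent to $a_2$, so by Lemma 4(b) it is not adjacent to $a$. ∎

**Claim 3.** *A pocket with $r=3$ is the only pocket of its path.*

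*Proof.* Otherwise we are in the situation of Claim 2. Put $L=M\setminus A$. Since $|W_1|=1$, the vertices $s_1$ and $s_2$ have the same unique neighbour $h$ in $H$. Let $m=\max(|H|,|A|)\ge2$. Lemma 4(d) and the paths $K\,a\,s_1\,h\,s_2\dots y$ and $x\dots s_1\,H\,s_3\dots s_2\,a\,K$, each taken through all of $K$, give
$$|W_0|,|W_3|\ge m.$$

For $i=1,2$, take a longest path $Q_i$ with a proper pocket $J_i$ containing $s_i$. Then $J_i$ is a clique and $|N(J_i)|\le3$.

We first show that $a,h\in N(J_i)$. If $a\in J_i$, then $J_i\subseteq S+a$. By (†), $N(J_i)$ then meets the four disjoint sets $K$, $\{h\}$, $\{s_1,b_0\}$, $\{s_2,a_2\}$, which is impossible. If $h\in J_i$, then $J_i\subseteq S+h$. Now $N(J_i)$ meets $\{a\}$, $\{s_1,b_0\}$ and $\{s_2,a_2\}$. It also meets $H-h$, or $\{s_3,a_3\}$ if $H=\{h\}$. This too is impossible.

The graph $Q_i-S$ consists of at most three paths, each inside a component of $G-S$. They do not all lie in $H\cup A$, because $|P|>2m+2$. So exactly one lies in $H$, exactly one lies in $A$, and one of these two contains an end of $Q_i$. Hence an end segment of $Q_i$ with respect to $J_i$ lies in $H-h$ or in $K$. Lemma 4(d) gives
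$$|J_i|<m.$$

By (†), $N(J_1)=\{a,h,c_1\}$ with $c_1\in W_0$, and $N(J_2)=\{a,h,c_2\}$ with $c_2\in W_2\cup\{s_3\}\cup W_3$. By (†) again, $s_1$ is anticomplete to $L\cup\{s_2,s_3\}\cup W_3$, and $s_2$ is anticomplete to $W_0$.

Also, $s_1$ is not adjacent to $x$. Otherwise all vertices of the cycle $x\dots s_1x$ except $c_1$ would lie in $J_1$, giving $|J_1|\ge m$. Similarly, $s_2$ is not adjacent to $y$.

So for $v\in K$, the set $\{x,y,s_1,s_2,v\}$ is independent. Since $\alpha(G)\le5$, every other vertex has a neighbour in it. This forces $H=\{h\}$ and $L\subseteq N(s_2)$. A vertex of $L\setminus W_2$ could then be inserted between $s_2$ and $a_2$, so $L=W_2$.

Thus every longest path misses exactly $|K|+1=m$ vertices. Since $|J_2|<m$, the path $Q_2$ has a second pocket $J$, and $|J|<m$.

The vertex $h$ is interior to $Q_2$, so $s_1,s_3\in V(Q_2)$. Consequently $c_2\in W_2+s_3$ by (†). Moreover, $Q_2$ has an end in the clique $A$, so $A\subseteq V(Q_2)$. Since $W_2+s_2\subseteq N[J_2]$, we get $J\subseteq W_0\cup W_3$. As $|J|<m$, the set $N(J)$ meets $W_0\cup W_3$.

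On the other hand, Claim 2 applied to $Q_2$ gives $N(J)\subseteq\{a,h,c_2,a^*\}$, where $a^*$ is adjacent to two of $a,h,c_2$. Then $a^*$ is adjacent to $a$ or $h$, so $a^*\in K\cup S$. None of these four vertices lies in $W_0\cup W_3$, a contradiction. ∎

**End of the proof.** Let $t$ be the largest size of a proper pocket. A *branch* at a vertex $s$ is a connected set of at least $t$ vertices that avoids $s$ and contains a neighbour of $s$. If $J$ is a proper pocket containing $s$, then every branch at $s$ meets $N(J)$, by (†). In particular, no vertex has four disjoint branches.

Let $H$ be a proper pocket of size $t$. Then $H$, $W_0$ and the part of $P$ after $s_1$ are disjoint branches at $s_1$. So every proper pocket containing $s_1$ has three neighbours. By Claim 3, such a pocket contains all vertices missed by its path. Hence every longest path misses exactly $t$ vertices, and we may choose $H$ of size $t$ with $r=3$.

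Let $O$ and $u$ be as in Lemma 7. Suppose that $s_{j+1}\in N(O)$ for some $j\in\{1,2\}$. Then $|W_j|\ge t$ by Lemmas 7(c) and 4(d). So $H$, $W_0$, $W_j$ and the part of $P$ after $s_{j+1}$ are four disjoint branches at $s_{j+1}$, which is impossible. Therefore $N(O)=\{u\}$.

A longest path avoiding $u$ also avoids $O$, so $|O|+1\le t\le|W_0|$. Hence $u=b_0$, and $s_1$ has no neighbour in $O$.

Finally, take a longest path $Q$ with a proper pocket $J$ containing $s_1$. As above, $J$ has three neighbours, has size $t$, and is the only pocket of $Q$. Since $J$ is a clique, it is disjoint from $O$, so $O\subseteq V(Q)$. As $N(O)=\{b_0\}$, the path $Q$ contains $b_0$ and ends in $O$. Thus $b_0\in N(J)$, and an end segment of $Q$ lies inside $O$. This segment has fewer than $t=|J|$ vertices, contrary to Lemma 4(d). This proves Theorem 2. ∎
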